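# A necessary and sufficient form of the volume test for stochastic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The volume tests of Grigor'yan, Sturm and Folz, and their recent capacity versions, are sufficient conditions for non-explosion. We find the exact condition behind them. In a complete manifold of dimension at least three, every domain is stochastically complete under reflection if and only if some metric density in $L^2$ makes Grigor'yan's integral diverge along every curve. We prove the corresponding equivalence for weighted graphs. We also characterize the proper non-atomic metric measure spaces on which no adapted symmetric Markov process explodes.

## 1. Introduction

A symmetric Markov semigroup is *stochastically complete* if $P_t1=1$. Grigor'yan [G] proved that a complete manifold is stochastically complete if the volume $V(r)$ of the balls about a point $o$ satisfies
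$$\int^\infty \frac{r\,dr}{\log(2+V(r))}=\infty. \tag{1}$$
Sturm [S] extended this to strongly local Dirichlet forms. Folz [Fo] proved it for graphs with adapted metrics, with later improvements in [H, HKS]. For jump processes, weaker tests were obtained in [GHM, MUW]. The strongest results to date replace the volume in (1) by the capacity of the ball. They are due to Gu, Hao, Huang and Sun [GHHS] for graphs, and to Ding, Huang, Liu and Zhou [DHLZ] for regular Dirichlet forms.

These conditions are far from necessary. They also prove more than the non-explosion of one process, because they persist when the space is cut or its conductances are lowered. We determine exactly when this stronger conclusion holds. For recurrence the answer is classical: there must be a density in $L^2$ for which every path to infinity has infinite length. To my knowledge, no counterpart was known for stochastic completeness.

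For a density $\rho>0$ and a curve $\gamma$ parametrized by arclength on $[0,\infty)$, put
$$\delta_\gamma(s)=\int_s^\infty\rho(\gamma(t))\,dt\in(0,\infty],\qquad 
I_\rho(\gamma)=\int_0^\infty\frac{s\,ds}{\log(2+1/\delta_\gamma(s))}.$$

### Manifolds

**Theorem A.** *Let $M$ be a complete connected Riemannian manifold of dimension $D\ge3$. The following are equivalent.*

(a) *Every connected open set $\Omega\subset M$ is stochastically complete under Neumann boundary conditions, that is, for the form $\int_\Omega|\nabla u|^2$ with domain $H^1(\Omega)$.*

(b) *There is a continuous $\rho>0$ in $L^2(M)$ such that $I_\rho(\gamma)=\infty$ for every unit speed curve $\gamma:[0,\infty)\to M$.*

*The implication* (b)⇒(a) *holds in every dimension.*

Condition (1) gives (b) with the radial density $\rho=e^{-r}V(r+1)^{-1/2}$.

Stochastic completeness is not a bi-Lipschitz invariant, by a theorem of T. Lyons [L2]. Condition (b) clearly is one, so we obtain the following.

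**Corollary.** *For complete manifolds of dimension at least three, stochastic completeness of all domains is a bi-Lipschitz invariant.*

**Example.** Condition (b) allows arbitrarily fast growth of the volume and capacity of balls. Take a capped half-cylinder $S^2\times[0,\infty)$. At each height $k\ge1$, attach through a small neck a hyperbolic 3-space of curvature $-\kappa_k^2\le-1$. By choosing $\kappa_k$ large, we make the capacities of balls grow as fast as we like.

Take $\rho\asymp(1+\text{height})^{-1}$ on the cylinder and necks. On the $k$-th end take $\rho\asymp k^{-1}e^{-2\kappa_kr}$, where $r$ is the distance from the neck. Then $\rho\in L^2$. A curve of finite $\rho$-length has bounded height and so meets finitely many ends. Hence $\delta_\gamma(s)\ge ce^{-Cs}$, and (b) holds.

### Graphs

A *network* is an infinite, connected, locally finite graph with conductances $b(e)>0$ and lengths $\ell(e)>0$, whose path metric has finite balls. As in [Fo], a vertex measure $m$ is *adapted* if
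$$m(x)\ge\sum_{e\ni x}b(e)\ell(e)^2 .$$
The associated walk jumps from $x$ to $y$ at rate $b(xy)/m(x)$.

A network $G'$ is *cut from* $G$ if there is a graph homomorphism $\pi:G'\to G$ with finite fibres which preserves edge lengths and satisfies $\sum_{\pi e'=e}b'(e')\le b(e)$. Thus one may split vertices and edges, and lower conductances. Paths may repeat edges. We parametrize them by arclength, viewing an edge $e$ as an interval of length $\ell(e)$.

**Theorem B.** *For a network $G$ the following are equivalent.*

(a) *Every network cut from $G$ is stochastically complete for each of its adapted measures.*

(b) *There is $\rho>0$ on the edges, with $\sum_e b(e)\ell(e)^2\rho(e)^2<\infty$, such that $I_\rho(\gamma)=\infty$ for every infinite path $\gamma=(e_1,e_2,\dots)$ with $\sum_i\ell(e_i)^2<\infty$.*

*If* (b) *fails, an explosive tree can be cut from $G$.*

### Metric measure spaces

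A regular symmetric Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(X,m)$ without killing can be written
$$\mathcal E(u,v)=\Gamma(u,v)(X)+\tfrac12\iint (u(x)-u(x'))(v(x)-v(x'))\,J(dx,dx'),$$
where $\Gamma$ is the strongly local energy measure. Call the form *adapted* to a metric $d$ if:

- every compactly supported 1-Lipschitz $u$ lies in $\mathcal F$ and satisfies $\Gamma(u,u)\le m$;
- $\int_{x'}(1\wedge d(x,x')^2)\,J(dx,dx')\le m(dx)$.

**Theorem C.** *Let $(X,d)$ be a metric space with compact closed balls, and let $m$ be a non-atomic Radon measure of full support. The following are equivalent.*

(a) *Every adapted form on $L^2(X,m)$ is stochastically complete.*

(b) *There are $K<\infty$ and open sets $U_n$ $(n\ge1)$ with $m(U_n)\le K^n$, such that every sequence with $\sum d(x_n,x_{n+1})^2<\infty$ has $x_n\in U_n$ for infinitely many $n$.*

(c) *Every sequence of probability measures $\mu_n\le2^{-n}m$ satisfies $\sum_n W_2(\mu_n,\mu_{n+1})^2=\infty$, where $W_2$ is the quadratic Wasserstein distance.*

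*If these fail, some adapted pure jump form with a strictly positive jump density is explosive.*

These theorems characterize non-explosion of a whole class of processes, not of a single operator. We do not settle (a)⇒(b) of Theorem A for surfaces.

**Methods and credit.** Sufficiency follows from one general result, Theorem D. As in [DHLZ], we test the resolvent equation and use the small energy of truncated resolvents. Our test functions solve a Hamilton–Jacobi problem in which the value of the resolvent plays the role of time, in the spirit of calibrations [ABD]. Necessity uses the duality between path families and measures on paths [Fu, ADS], and flows as in [L1]. An estimate related to one half of Lemma 1 is used along flow lines in [GHHS].

Throughout, $c$ and $C$ denote positive constants that may change, $\mathcal E(u)=\mathcal E(u,u)$, and $G_1$ is the 1-resolvent.

## 2. Two elementary lemmas

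**Lemma 1.** *Let $h:[0,\infty)\to[\log2,\infty]$ be nondecreasing and let $\kappa>0$. Then $\int_0^\infty s\,ds/h(s)<\infty$ if and only if there is a nondecreasing sequence $s_n\ge0$ with $\sum(s_{n+1}-s_n)^2<\infty$ and $h(s_n)\ge\kappa n$ for all large $n$.*

*Proof.* Let $r_n=\inf\{s:h(s)\ge\kappa n\}$. Since $1/h\asymp\sum_{n:\kappa n>h}n^{-2}$, the integral is comparable to $\sum r_n^2/n^2$.

If $(s_n)$ exists, then $r_n\le s_n$ for large $n$, and this sum is finite by Hardy's inequality.

Conversely, put $s_0=0$ and $s_{2^k}=r_{2^{k+1}}+1$, and interpolate linearly. Then $s_n>r_n$ for $n\geq 1$, and
$$\sum_{n\ge1}(s_{n+1}-s_n)^2\le\sum_k2^{-k}r_{2^{k+2}}^2\le C\sum_n r_n^2/n^2.\qquad∎$$

**Lemma 2.** *Suppose $g\in\mathcal F\cap L^1$, $f\in L^1\cap L^2$, $\int f\,dm\ne0$, and $\mathcal E(g,\varphi)=\int f\varphi\,dm$ for all $\varphi\in\mathcal F$. Then $\mathcal E$ is not stochastically complete.*

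*Proof.* We have $g=G_1(f+g)$. Under stochastic completeness $G_1$ preserves integrals, which would give $\int f\,dm=0$. ∎

## 3. A general non-explosion theorem

Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form without killing on a locally compact separable metrizable space $X$. We use Borel quasi-continuous versions of functions. We use the chain and product rules for $\Gamma$, and its locality: $\Gamma(u,\cdot)=\Gamma(v,\cdot)$ on $\{u=v\}$. See [CF, §4.3].

For open $U$ put
$$\sigma(U)=\inf\{\mathcal E(v)+m(U\cap\{v<1\}):v\in\mathcal F,\ 0\le v\le1\}.$$
This is at most the volume of $U$, and at most its zero-order capacity.

**Theorem D.** *Let $J=J_0+J_1$ be a sum of nonnegative symmetric measures with $J_1(dx,X)\le m(dx)$. For $n\ge0$ let $d_n$ be a continuous pseudometric with compact closed balls, let $w_n\ge0$ be Borel, and let $U_n$ be open. Assume:*

(i) *Compactly supported functions $u$ that are 1-Lipschitz for $d_n$ lie in $\mathcal F$ and satisfy $\Gamma(u,u)\le(1+w_n)m$. Moreover, $\int_{x'}d_n(x,x')^2J_0(dx,dx')\le(1+w_n(x))\,m(dx)$.*

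(ii) *For some $K\ge1$ and all $n$, $\int w_n\,dm+\sigma(U_n)\le K^{n+1}$.*

(iii) *If $\sum d_n(x_n,x_{n+1})^2<\infty$, then $x_n\in U_n$ for infinitely many $n$.*

*Then $\mathcal E$ is stochastically complete.*

*Proof.* Let $f\in L^1$ with $0\le f\le1$, and put $g=G_1f$. Then $0\le g\le1$, $\int g\le\int f$, and
$$\mathcal E(g,\varphi)=\int(f-g)\varphi\,dm\quad(\varphi\in\mathcal F),\qquad 
\mathcal E(g\wedge t)\le\mathcal E(g,g\wedge t)\le t\|f\|_1. \tag{2}$$
It suffices to prove $\int(f-g)\,dm\le0$ for every such $f$, since symmetry then gives $G_11=1$.

Put $\lambda=2K$ and $z_n=\lambda^{-n}$. Choose $v_n\in\mathcal F$ with $0\le v_n\le1$ and $\mathcal E(v_n)+m(A_n)\le2K^{n+1}$, where $A_n=U_n\cap\{v_n<1\}$. The function
$$W=\lambda g+\lambda\sum_n z_n1_{A_n}+\sum_n z_nw_n$$
is integrable. Fix $o\in X$, an integer $p\ge1$, and $N>0$.

*Step 1: a value function.* Let $F_0=\{o\}$, let $F_n=X$ for $1\le n<p$, and let $F_n=X\setminus U_n$ for $n\ge p$. For $x\in F_n$ put
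$$\psi_n(x)=\inf\Big\{\sum_{i<n}d_i(x_i,x_{i+1})^2:\ x_i\in F_i,\ x_n=x\Big\}.$$
In chains of cost at most $N$, each coordinate $x_i$ stays in a compact set. If such chains existed of every length, a diagonal argument would give an infinite one, contradicting (iii). So there is $n_0$ such that $\psi_n(y)<N$ only for $n\le n_0$, and only for $y$ in a compact set.

*Step 2: test functions.* Let $k_n(z)=4z_n/(4z_n-\min(z,2z_n))\in[1,2]$. For $y\in F_n$ define
$$P_{n,y}(x)=\Big(N-\psi_n(y)-k_n(g(x))\,d_n(x,y)^2-N\big(g(x)/z_n-1\big)_+\Big)_+ .$$
Put $P_n=\sup_{y\in F_n}P_{n,y}$, with $P_n=0$ if $F_n$ is empty. Then $P_n=0$ for $n>n_0$, and $g<2z_n$ wherever $P_n>0$. We claim that $P_n\in\mathcal F$ and
$$\Gamma(g,P_n)\le4z_n(1+w_n)m, \tag{3}$$
$$(g(x)-g(x'))(P_n(x)-P_n(x'))\le4z_n\,d_n(x,x')^2. \tag{4}$$

First consider a single $P=P_{n,y}$, and write $r=d_n(\cdot,y)$. The function $P$ is a Lipschitz function of $(\sqrt N-r)_+$ and $g$ that vanishes with its first argument, so $P\in\mathcal F$. For $z<2z_n$ we have $k_n'=k_n^2/(4z_n)$. Hence on $\{P>0\}$, by Cauchy–Schwarz,
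$$d\Gamma(g,P)\le-2k_n(g)\,r\,d\Gamma(g,r)-\frac{k_n(g)^2r^2}{4z_n}\,d\Gamma(g,g)\le4z_n\,d\Gamma(r,r).$$
On $\{P=0\}$ the measure $\Gamma(g,P)$ vanishes. This proves (3) for $P$.

For (4) we may assume $z:=g(x)>z':=g(x')$ and $P(x)>0$. The triangle inequality and Cauchy–Schwarz give
$$\frac{r(x')^2}{4z_n-z'}\le\frac{r(x)^2}{4z_n-z}+\frac{d_n(x,x')^2}{z-z'} .$$
Since $(z/z_n-1)_+$ is nondecreasing in $z$, (4) follows for $P$. It passes to suprema.

By the Lindelöf property of $X\times[0,1]$, $P_n$ is the supremum of countably many $P_{n,y}$. Their finite maxima $Q$ vanish outside one compact set $S$. With $C$ independent of $Q$, they satisfy
$$|Q(x)-Q(x')|\le C\big(1\wedge d_n(x,x')+|g(x)-g(x')|\big),$$
and, by locality, $\Gamma(Q,Q)\le C\big(1_S(1+w_n)m+\Gamma(g,g)\big)$. They are therefore bounded in $\mathcal F$ and converge weakly to $P_n$. They satisfy (3) by locality, and (3) passes to weak limits. This proves the claim.

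Now set
$$H_n=N\big(v_n-(g/z_n-1)_+\big)_+,\qquad 
\varphi=\max(P_0,\dots,P_{n_0},H_p,\dots,H_{n_0+1})\in\mathcal F.$$
Then $0\le\varphi\le N$ and $\varphi\ge N-2d_0(o,\cdot)^2$. In particular $\varphi/N\to1$ pointwise as $N\to\infty$.

*Step 3: which function attains the maximum.* Suppose that $\varphi(x)>0$ and that none of the listed $H_j$ equals $\varphi$ at $x$. Let $n$ be the largest index with $P_n(x)=\varphi(x)$. We claim that
$$g(x)>z_{n+1}\quad\text{or}\quad x\in A_{n+1}.$$
Indeed, suppose $g(x)\le z_{n+1}$. If $x\in F_{n+1}$, then
$$P_{n+1}(x)\ge P_{n+1,x}(x)=(N-\psi_{n+1}(x))_+\ge P_n(x),$$
contradicting the choice of $n$. So $n+1\ge p$ and $x\in U_{n+1}$. Also $Nv_{n+1}(x)=H_{n+1}(x)<\varphi(x)\le N$, so $x\in A_{n+1}$.

In either case $z_n(1+w_n(x))\le W(x)$. We can therefore partition $\{\varphi>0\}$ into Borel sets $X_n$ $(n\ge0)$ and $Y_n$ $(n\ge p)$ such that

- on $X_n$, $\varphi=P_n$ and $z_n(1+w_n)\le W$;
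- on $Y_n$, $\varphi=H_n$, and hence $g<2z_n$.

*Step 4: the estimate.* Write the jump part of $\mathcal E(g,\varphi)$ as an integral over $\{g(x)>g(x')\}$, without the factor $\frac12$. Split the local part and the $J_0$ part according to the position of $x$.

The set $\{\varphi=0\}$ contributes at most $0$.

For $x\in X_n$ we have $\varphi(x)-\varphi(x')\le P_n(x)-P_n(x')$. By (3), (4) and (i), $X_n$ contributes at most $8\int_{X_n}W\,dm$.

On $Y_n$ we have $\Gamma(g,\varphi)\le N\Gamma(g\wedge2z_n,v_n)$. For $x\in Y_n$ and $g(x')<g(x)$, both values of $g$ are below $2z_n$, and $\varphi(x)-\varphi(x')\le N|v_n(x)-v_n(x')|$. By Cauchy–Schwarz and (2), $Y_n$ contributes at most
$$N\,\mathcal E(g\wedge2z_n)^{1/2}\mathcal E(v_n)^{1/2}\le2N(K\|f\|_1)^{1/2}2^{-n/2}.$$

Adding the $J_1$ part and dividing by $N$, we obtain
$$\int(f-g)\frac\varphi N\,dm\le\frac{8\|W\|_1}N+2(K\|f\|_1)^{1/2}\sum_{n\ge p}2^{-n/2}+\iint g(x)\Big(1-\frac{\varphi(x')}N\Big)J_1(dx,dx').$$
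The measure $g(x)J_1(dx,dx')$ is finite. Let $N\to\infty$ by dominated convergence, and then let $p\to\infty$. ∎

Regularity was used only to provide the calculus of $\Gamma$ and $J$. The proof therefore also applies when $X=M$, $m=\mathrm{vol}|_\Omega$, $\mathcal F=H^1(\Omega)$, $J=0$ and $\Gamma(u,v)=\langle\nabla u,\nabla v\rangle m$.

**Proof of (b)⇒(a) in Theorem C.** Take $d_n=d$, $w_n=0$, $U_0=\emptyset$ and $J_1=J|_{\{d>1\}}$. ∎

**Proof of (b)⇒(a) in Theorems A and B.** Condition B(b) passes to any network cut from $G$, using $\rho\circ\pi$. So on graphs it suffices to treat $G$ itself.

In both settings, let $d_n$ be the length metric of $(1+4^n\rho^2)^{1/2}ds$, and let $J_1=0$. Then (i) holds with $w_n=4^n\rho^2$ on a manifold, and with $w_n(x)=4^nm(x)^{-1}\sum_{e\ni x}b\ell^2\rho^2$ on a graph. Let $U_n$ be open balls about $o$ whose radii tend to infinity so slowly that $m(U_n)\le2^n$. Then (ii) holds.

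A sequence violating (iii) tends to infinity. Join $x_n$ to $x_{n+1}$ by a path $\gamma_n$ of $d_n$-length at most $2d_n(x_n,x_{n+1})$. Writing $|\gamma_n|$ for ordinary length, we have
$$\sum|\gamma_n|^2<\infty,\qquad\int_{\gamma_n}\rho\,ds\le C2^{-n}.$$
The concatenation $\gamma$ has infinite length, and $\delta_\gamma(s_n)\le C2^{-n}$ at $s_n=\sum_{k<n}|\gamma_k|$. By Lemma 1, $I_\rho(\gamma)<\infty$. On a graph we also have $\sum\ell(e_i)^2\le\sum|\gamma_n|^2<\infty$. This contradicts (b). So (iii) holds and Theorem D applies. ∎

**Remark.** Theorem D contains the volume and capacity tests for balls, for any adapted pseudometric $d$ with compact balls. Put $h(r)=\log(2+\sigma(B(o,r)))$, $r_n=\sup\{r\le n:h(r)\le n\}$ and $U_n=B(o,r_n/2)$ for $n\geq1$. Suppose $(x_n)$ violates (iii), and let $s_n=1+2d(o,x_0)+2\sum_{k<n}d(x_k,x_{k+1})$. For large $n$ we have $r_n<s_n\le n$, so $h(s_n)>n$. Lemma 1 gives $\int^\infty r\,dr/h(r)<\infty$.

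## 4. End of the proof of Theorem C

**(c)⇒(b).** For an integer $N\ge1$, let $\mathcal K_N$ be the set of sequences $(x_n)_{n\ge0}$ with $x_0=o$ and $\sum d(x_n,x_{n+1})^2\le N$. It is compact in the product topology. By (c), no probability measure on $\mathcal K_N$ has marginals $\mu_n\le2^{-n}m$ for all $n\ge N$.

These bounds amount to the closed constraints $\int u\,d\mu_n\le2^{-n}\int u\,dm$, for $0\le u\in C_c(X)$. By compactness, finitely many of the constraints are already inconsistent. Finite-dimensional separation then gives functions $0\le u_n\in C_c(X)$, finitely many of them nonzero, such that after normalization
$$\sum_{n\ge N}u_n(x_n)>\sum_{n\ge N}2^{-n}\int u_n\,dm=1\qquad\text{on }\mathcal K_N.$$
The open sets $U_n^N=\{u_n>2^{-n}\}$ satisfy $m(U_n^N)\le4^n$. Every sequence in $\mathcal K_N$ has $x_n\in U_n^N$ for some $n\ge N$.

Put $U_n=\bigcup_{N\le n}U_n^N$, so that $m(U_n)\le8^n$. Any sequence with square-summable steps, prefixed by $o$, lies in $\mathcal K_N$ for all large $N$. This proves (b).

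**(a)⇒(c).** Suppose (c) fails. Passing to even indices, we may assume $\mu_n\le4^{-n}m$ for $n\ge1$. Gluing couplings gives a random sequence $\xi_n$ with laws $\mu_n$ and $\mathbb E\sum d(\xi_n,\xi_{n+1})^2<\infty$. By Borel–Cantelli, $d(o,\xi_n)\to\infty$ almost surely.

Partition $X$ into bounded Borel cells $Q$, with finitely many meeting each ball, so that $\sum_Qm(Q)(\operatorname{diam}Q)^2<\infty$. Let $Q_n$ be the cell containing $\xi_n$, and let $\Delta_n=\operatorname{diam}(Q_n\cup Q_{n+1})$. Then $\mathbb E\sum\Delta_n^2<\infty$.

By Egorov's theorem, for some $A$ there is an event of positive probability on which $d(o,\xi_1)\le A$, $\sum\Delta_n^2\le A$, and $d(o,\xi_n)\to\infty$ uniformly. Condition on this event from now on. Then $\mathbb P(Q_n=Q)\le C4^{-n}m(Q)$.

Form a graph whose vertices are the pairs $v=(n,Q)$ with $\mathbb P(Q_n=Q)>0$. Each level $n$ is finite, and each cell occurs at finitely many levels. Define symmetric conductances and masses by
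$$b\big((n,Q),(n+1,Q')\big)=c\,2^{n+1}\,\mathbb P(Q_n=Q,\ Q_{n+1}=Q'),$$
$$m_v=\sum_{v'=(n\pm1,Q')}b(v,v')\operatorname{diam}(Q\cup Q')^2\qquad(v=(n,Q)).$$
Fix $c$ so small that $0<m_v\le2^{-n}m(Q)$ for all $v$. Since $m$ is non-atomic, there are pairwise disjoint Borel sets $B_v\subset Q$ with $m(B_v)=m_v$.

Let $j=b(v,v')/(m_vm_{v'})$ on $B_v\times B_{v'}$, and $j=0$ elsewhere. Then $\int d(x,x')^2j(x,x')\,m(dx')\le1$, and the total jump rate is locally bounded. The closure of the pure jump form on $C_c(X)$ is therefore regular and adapted. Its domain contains all compactly supported $L^2$ functions.

Let $g=2^{-n}$ on $B_{(n,Q)}$, and $g=0$ elsewhere. Then
$$\int g\,dm\le3cA,\qquad\mathcal E(g)=c\sum_n2^{-n-1}<\infty.$$
Approximation by $(g-2^{-k})_+$ shows that $g\in\mathcal F$. For $x\in B_v$ with $v=(n,Q)$,
$$f(x):=\int(g(x)-g(x'))j(x,x')\,m(dx')=\frac{c\,\mathbb P(Q_n=Q)}{m_v}\,(1-1_{n>1}).$$
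Thus $f$ is bounded and compactly supported, with $\int f\,dm=c$. By Lemma 2 the form is explosive.

To make the density strictly positive, replace $j$ by $\frac12\big(j(x,x')+q(x)q(x')\big)$, where $0<q\le1$ and $\int q\,dm\le1$. This halves $f$ and adds a bounded integrable function of integral zero, so Lemma 2 still applies. ∎

## 5. Explosive trees

Orient each edge $e$ of a rooted tree away from the root, from $e^-$ to $e^+$. Let $R(e)$ be the effective resistance from $e^-$ to infinity in the subtree formed by $e$ and its descendants.

**Proposition 3.** *If condition* B(b) *fails, there is a rooted tree $(T,b')$ cut from $G$, in which every vertex has a child, such that*
$$\sup_{\text{rays}}\ \sum_{e\in\text{ray}}R(e)\,m'(e^+)<\infty,\qquad\text{where } m'(v)=\sum_{e\ni v}b'(e)\ell(e)^2. \tag{5}$$

*Proof.* An *itinerary* is a sequence $\gamma=(\gamma_n)_{n\ge0}$ of consecutive finite paths in $G$, starting at $o$, each with at least one edge, and with $\sum|\gamma_n|^2<\infty$. Let $\mathcal K_N$ now denote the set of itineraries with $\sum|\gamma_n|^2\le N$. It is a closed subset of a product of finite sets, hence compact. Put
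$$\Lambda_\gamma(e)=\sum_n2^n\cdot\#\{\text{crossings of }e\text{ by }\gamma_n\}.$$

*Step 1. If $a\ge0$ and $\sum_e b(e)a(e)^2<\infty$, then some itinerary has $\sum_e a(e)\Lambda_\gamma(e)<\infty$.*

We may increase $a$ so that $a>0$. Put $\rho=a/\ell$. Since (b) fails, some path has $\sum\ell(e_i)^2<\infty$ and finite $I_\rho$. Adding an initial segment, we may assume it starts at $o$. Lemma 1 with $\kappa=2$ gives a sequence $s_n$ with square-summable increments and $\delta(s_n)\le4^{-n}$ for large $n$.

Let $t_0=0$. Let $t_{n+1}$ be the first time the path is at a vertex, among times that are $>t_n$ and $\ge s_{n+1}$. Let $\gamma_n$ be the part between $t_n$ and $t_{n+1}$. For $n\ge1$, $|\gamma_n|$ is at most $s_{n+1}-s_n$ plus the length of its last edge. So $(\gamma_n)$ is an itinerary. For large $n$, the sum of $a$ along $\gamma_n$ is at most $\delta(s_n)\le4^{-n}$. This proves Step 1.

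*Step 2. For some $N$ there is a probability measure $\Pi$ on $\mathcal K_N$ such that $\Theta=\int\Lambda_\gamma\,d\Pi$ satisfies $\sum_e\Theta(e)^2/b(e)<\infty$.*

Suppose not, and fix $N$ with $\mathcal K_N\neq\emptyset$. Let $\Lambda^k$ be the sum defining $\Lambda$, restricted to $n\le k$. The continuous functionals
$$\Pi\mapsto\sum_e\Big(\int\Lambda_\gamma^k(e)\,d\Pi\Big)^2\Big/b(e)$$
increase to $\infty$ on the compact set of probability measures on $\mathcal K_N$. Hence their minima $E_k$ tend to $\infty$.

Let $\Theta^k=\int\Lambda^k_\gamma\,d\Pi$ for a minimizer $\Pi$. Varying $\Pi$ towards a point mass gives $\sum_e\Lambda^k_\gamma\Theta^k/b\ge E_k$ for every $\gamma\in\mathcal K_N$. So for $k$ large, $a_N=\Theta^k/(bE_k)$ satisfies
$$\sum ba_N^2=1/E_k\le4^{-N},\qquad\sum a_N\Lambda_\gamma\ge1\ \text{ on }\mathcal K_N .$$
Then $a=\sum_Na_N$ has $\sum ba^2<\infty$, while $\sum a\Lambda_\gamma=\infty$ for every itinerary. This contradicts Step 1.

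*Step 3: the tree.* Take $N,\Pi,\Theta$ from Step 2 and put $a=\Theta/b$. Then $\int\sum_e a\Lambda_\gamma\,d\Pi<\infty$. Restrict $\Pi$, without renormalizing, to a set of positive measure on which $\sum_e a\Lambda_\gamma\le A$.

For each $n\ge0$ and each cylinder $(\gamma_0,\dots,\gamma_{n+1})$ of positive measure, take a copy of $\gamma_n$ as a simple path. Attach it to the end of the copy belonging to $(\gamma_0,\dots,\gamma_n)$, or to the root if $n=0$. Note that the cylinder looks one piece ahead. This defines a locally finite tree $T$ and a homomorphism $\pi:T\to G$.

For an edge $e$ in such a copy, let $n(e)=n$ and let $\theta(e)$ be the measure of the cylinder. Then $\theta$ is a flow from the root. Put
$$r(e)=2^{-n}\Big(\frac{\ell(e)}{|\gamma_n|}+a(\pi e)\Big),\qquad b'(e)=\frac{\theta(e)}{r(e)},\qquad\tau(e)=\ell(e)|\gamma_n| .$$
We have $0<2^{n(e)}a(\pi e)\le A$, so the fibres of $\pi$ are finite. For an edge $\bar e$ in the image of $\pi$,
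$$\sum_{\pi e=\bar e}b'(e)\le\frac1{a(\bar e)}\sum_{\pi e=\bar e}2^{n(e)}\theta(e)\le\frac{\Theta(\bar e)}{a(\bar e)}=b(\bar e).$$
Thus $T$ is cut from $G$.

The sum of $r$ over a copy of $\gamma_n$ is at most $(1+A)2^{-n}$. Thomson's principle, applied to the unit flow $\theta/\theta(e)$ on $e$ and its descendants $e'$, gives
$$R(e)\le\theta(e)^{-2}\sum_{e'\ge e}\theta(e')r(e')\le\frac{2(1+A)2^{-n(e)}}{\theta(e)}.$$
Also $b'(e)\ell(e)^2\le2^{n(e)}\theta(e)\tau(e)$.

Because the cylinders look ahead, all edges $e'$ leaving $e^+$ have the same value of $\tau$. They satisfy $n(e')\le n(e)+1$ and $\sum\theta(e')=\theta(e)$. So for any such $e'$,
$$R(e)\,m'(e^+)\le2(1+A)\big(\tau(e)+2\tau(e')\big).$$
Along every ray, $\sum\tau(e)=\sum|\gamma_n|^2\le N$. This proves (5). ∎

A nonnegative unit flow $i$ from the root is an average of rays. Therefore
$$\sum_e i(e)R(e)m'(e^+)\le C, \tag{6}$$
where $C$ is the supremum in (5). The same bound holds for flows on finitely many generations.

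**End of the proof of Theorem B.** The tree $T$ is transient. Let $g$ be its Green function with pole at the root, and let $i$ be the unit current. Then $g(e^+)\le g(e^-)=i(e)R(e)$. By (6), the expected lifetime $\sum_vg(v)m'(v)$ is finite. So $(T,b',m')$ is explosive. ∎

## 6. Explosive domains

It remains to prove (a)⇒(b) in Theorem A. Suppose (b) fails, so that $M$ is noncompact. We thicken the tree of Proposition 3 to a domain in $M$.

### 6.1. A network in $M$

We use the following triangulation theorem [Bo]. *A complete Riemannian manifold with bounded sectional curvature and injectivity radius bounded below is bi-Lipschitz homeomorphic to a simplicial complex made of regular Euclidean simplices of side one.*

Choose a smooth $\varepsilon:M\to(0,1]$ in $L^2(M)$ with the following properties:

- $|\nabla\varepsilon|\le1$, $|\nabla^2\varepsilon|\le1$ and $\varepsilon^2|\mathrm{sec}|\le1$;
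- $\exp_x$ is 2-bi-Lipschitz on the ball of radius $\varepsilon(x)$, for every $x$.

A sum of the functions of a locally finite partition of unity, with sufficiently small positive coefficients, has these properties.

Let $\widehat M$ denote $M$ with line element $ds/\varepsilon$. It is complete. Its curvature is bounded, by the formula for a conformal change. Its unit balls have volume bounded below, so its injectivity radius is bounded below [CGT]. Triangulate $\widehat M$ by the theorem above. Boundedly many simplices meet any unit ball of $\widehat M$, and $\log\varepsilon$ is 1-Lipschitz on $\widehat M$.

Let $G$ be the dual graph, whose vertices are the $D$-simplices and whose edges are their common facets. Let $\ell(e)$ be the value of $\varepsilon$ at the barycentre of the facet, and put $b(e)=\ell(e)^{D-2}$. Balls of $G$ are finite because $M$ is complete.

**Claim.** *Condition* B(b) *fails for $G$.*

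Suppose it holds with $\rho$. Let $\tilde\rho=\varepsilon+\sum_e\rho(e)\eta_e$. Here $\eta_e$ is a continuous cutoff equal to $1$ within a large fixed $\widehat M$-distance of the facet $e$, and vanishing beyond twice that distance. By bounded overlap,
$$\int\tilde\rho^2\le2\int\varepsilon^2+C\sum_e\rho(e)^2\ell(e)^D<\infty.$$

Let $\gamma$ be a unit speed curve. If $\int_\gamma\tilde\rho\,ds=\infty$, then $I_{\tilde\rho}(\gamma)=\infty$. Otherwise, cut $\gamma$ at times $t_i$ into arcs of $\widehat M$-length one. Then $t_{i+1}-t_i\asymp\varepsilon(\gamma(t_i))$ and $t_{i+1}-t_i\le1$.

Choose a $D$-simplex containing each $\gamma(t_i)$. Join consecutive ones by dual paths with between $1$ and $C$ edges. This is possible because an arc meets boundedly many simplices, and the $D$-simplices containing a given point are connected through facets.

The edges of the $i$-th portion of the resulting path $\gamma'$ have lengths $\asymp t_{i+1}-t_i$. That portion has $\rho$-length at most $C\int_{t_i}^{t_{i+1}}\tilde\rho(\gamma(t))\,dt$. Hence
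$$\sum_{e\in\gamma'}\ell(e)^2\le C\int_\gamma\varepsilon\,ds<\infty,\qquad\delta_{\gamma'}(s)\le C\delta_\gamma(s/C-1)\ \text{ for large }s.$$
So $I_\rho(\gamma')=\infty$, which forces $I_{\tilde\rho}(\gamma)=\infty$. Thus A(b) holds, a contradiction. This proves the claim.

Let $T$ be the tree given by Proposition 3 for this network.

### 6.2. Rooms and corridors

Use coordinates $(t,u,y)\in[0,1]\times[0,1]\times[0,1]^{D-2}$. We fix one picture in the standard $D$-simplex.

- The *room* is a small cube in the interior, with these coordinates.
- On its face $u=1$ choose $2(D+1)$ disjoint *ports* $[0,1]\times\{1\}\times Y_j$, where the $Y_j$ are subcubes of $(0,1)^{D-2}$. This uses $D\ge3$.
- In the interior of the standard $(D-1)$-simplex choose two disjoint cubes with coordinates $(t,y)$. Copy them to every facet by the affine map preserving the order of vertices, and call the copies *windows*.
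- Join the ports to the windows by disjoint smoothly embedded cubes. Each meets the room and the boundary of the simplex transversally, and only in its two end faces. It matches $t$ at both ends. It matches $y$ at the window, and matches $y$ up to a similarity at the port.

Such tubes are obtained by thickening disjoint arcs. The only obstruction to matching the coordinates is orientation, and it is removed by reflecting $y$ at the port.

Order the vertices of the triangulation linearly, and copy the picture to every $D$-simplex in the order-preserving way. The windows then match. So every edge of $G$ gives two *corridors* between the adjacent rooms, and we assign one to each direction. A corridor has coordinates $(t,u,y)\in[0,1]^D$, with $u$ increasing in its direction. All gluings preserve $t$.

Only one picture was used. Hence in every room and corridor the metric of $M$ is comparable, with uniform constants, to $\ell^2$ times the coordinate metric, where $\ell$ is the length of an adjacent edge of $G$.

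### 6.3. The domain

For an edge $e$ of $T$ put
$$\omega_e=\frac{b'(e)}{4(D+1)\,b(\pi e)}.$$
Then $\sum_{\pi v=x}\sum_{e\ni v}\omega_e\le\frac14$ for each vertex $x$ of $G$.

Order the vertices of $T$ breadth first, so that the parent map is nondecreasing. This is the queue layout of a tree [HR]. To the finitely many $v$ over a given $x$, assign open intervals $L_v$ of length $2\sum_{e\ni v}\omega_e$. Arrange them in that order, with disjoint closures in $(0,1)$.

Inside $L_v$ choose open intervals $L_{v,e}$ of length $\omega_e$, one for each $e\ni v$, with disjoint closures. Arrange those of the outgoing edges in the order of $e^+$. Define slabs
$$S_v=L_v\times(0,1)^{D-1}\quad\text{in the room of }\pi v,$$
$$S_e=\{0<u<1,\ t\in(1-u)L_{e^-,e}+uL_{e^+,e},\ y\in(0,1)^{D-2}\}$$
in the corridor from $\pi e^-$ to $\pi e^+$. Two slabs in the same corridor are in the same order at both ends, so they have disjoint closures.

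Let $\Omega$ be the union of all the slabs and the open end faces of the $S_e$. It is a connected open subset of $M$, and each bounded set meets finitely many slabs. A shear of slope at most one turns $S_e$ into the box $(0,\omega_e)\times(0,1)^{D-1}$. Note that $\omega_e\ell(e)^{D-2}\asymp b'(e)$.

Let $\Xi_e=S_e\cap\{u=\frac12\}$, and let $\Omega_e$ be the part of $\Omega$ that $\Xi_e$ separates from the root. The sections $\Xi_e$ divide $\Omega$ into cells $Z_v\supset S_v$, and
$$\mathrm{vol}(Z_v)\le Cm'(v). \tag{7}$$

For $\varphi\in H^1(Z_v)$, let $\varphi_v$ and $\varphi_e$ be its coordinate averages over $S_v$ and $\Xi_e$. Then
$$\sum_{e\ni v}b'(e)(\varphi_e-\varphi_v)^2\le C\int_{Z_v}|\nabla\varphi|^2. \tag{8}$$
To see this, work in coordinates. The box $S_v$ has all sides at most one, and its $u$-side equals one. The Poincaré inequality and the trace inequality in the $u$-direction give
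$$\int_{\overline{S_v}\cap\{u=1\}}|\varphi-\varphi_v|^2\le C\int_{S_v}|\nabla\varphi|^2 .$$
The end faces of the adjacent $S_e$ are disjoint subsets of this face, with areas $\asymp\omega_e$. Integrating along each sheared box from its end face to $\Xi_e$, and multiplying by $\ell^{D-2}$, gives (8).

### 6.4. The domain is explosive

Let $v_0$ be the root. Fix a smooth $f\ge0$, compactly supported in $S_{v_0}$, with $\int f=1$. The generation of an edge $e$ means the depth of $e^+$.

For $k\ge2$ let $\mathcal H_k$ consist of the $\varphi\in H^1(\Omega)$ that vanish on $\Omega_e$ for all $e$ of generation $k$. The Dirichlet integral is coercive on $\mathcal H_k$. Let $g_k\in\mathcal H_k$ solve
$$\int\langle\nabla g_k,\nabla\varphi\rangle=\int f\varphi\qquad(\varphi\in\mathcal H_k). \tag{9}$$
By the maximum principle, $g_k>0$ on the root side of the sections of generation $k$. We show that $g_k$ is bounded in $H^1\cap L^1$, uniformly in $k$.

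*The root cell.* By (8) and the transience of $T$, we have $\varphi_{v_0}^2\le C\int|\nabla\varphi|^2$ on $\bigcup_k\mathcal H_k$. With the Poincaré inequality on $Z_{v_0}$, this gives $\|\varphi\|_{L^2(Z_{v_0})}\le C\|\nabla\varphi\|_2$. Taking $\varphi=g_k$ in (9) yields
$$\|\nabla g_k\|_2+\|g_k\|_{L^2(Z_{v_0})}\le C. \tag{10}$$

*The flux.* Let $\chi_e$ equal $1$ on $\Omega_e$, equal $2u$ on the first half of $S_e$, and vanish elsewhere. Put $i(e)=-\int\langle\nabla g_k,\nabla\chi_e\rangle$. Test (9) with $1-\sum_{e^-=v_0}\chi_e$, and with $\chi_e-\sum_{e'}\chi_{e'}$, where $e$ has generation less than $k$ and $e'$ runs over its children. This shows that $i$ is a unit flow from the root to generation $k$.

*Harnack's inequality.* Let $e$ have generation less than $k$. In the sheared box $S_e$, the function $g_k$ solves a divergence-form equation with measurable coefficients. The ellipticity constants do not depend on $e$, and the natural boundary condition holds on the lateral faces. Repeated even reflection in $t$ and $y$ extends $g_k$ to a positive solution of such an equation on $\mathbb R\times(0,1)\times\mathbb R^{D-2}$. Moser's Harnack inequality [Mo] therefore gives
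$$\sup_{\Xi_e}g_k\le C\lambda_e,\qquad\lambda_e:=\inf_{\Xi_e}g_k>0,$$
with $C$ independent of $k$, $e$ and the width $\omega_e$.

*Flux bounds the value.* Test (9) with the function $\varphi$ equal to $\chi_e$ off $\Omega_e$ and to $\min(g_k/\lambda_e,1)$ on $\Omega_e$. Both traces on $\Xi_e$ equal $1$. We obtain
$$i(e)=\lambda_e\int_{\Omega_e}|\nabla\varphi|^2\ge\frac{c\,\lambda_e}{R(e)}.$$
For the inequality, consider the function on the subtree of $e$ that equals $1$ at $e^-$ and $\varphi_v$ at every other vertex $v$. It has finite support, so its energy is at least $1/R(e)$. By (8), its energy is at most $C\int_{\Omega_e}|\nabla\varphi|^2$.

In particular $i(e)>0$. Testing (9) with $(g_k-\sup_{\Xi_e}g_k)_+1_{\Omega_e}$ shows that $g_k\le\sup_{\Xi_e}g_k$ on $\Omega_e$. Hence
$$\sup_{\Omega_e}g_k\le C\,i(e)R(e). \tag{11}$$

*Conclusion.* By (7), (11) and (6),
$$\int_{\Omega\setminus Z_{v_0}}g_k\le C\sum_{\mathrm{gen}(e)<k}i(e)R(e)m'(e^+)\le C.$$
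Applied to the finitely many edges of the first generation, (11) also bounds $g_k$ uniformly outside $Z_{v_0}$. Together with (10), this bounds $g_k$ in $H^1(\Omega)\cap L^1(\Omega)$.

A subsequence converges weakly in $H^1(\Omega)$ to some $g\in H^1\cap L^1$. The limit satisfies (9) for every $\varphi\in H^1(\Omega)$ of bounded support. Such functions are dense in $H^1(\Omega)$, as one sees by multiplying by cutoffs of the distance from $o$. By Lemma 2, $\Omega$ is not stochastically complete. This proves Theorem A. ∎
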